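\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\bd}{\mathsf b}

\begin{document}
\title[Smooth integrability and Jordan blocks]{Smooth integrability of systems of hydrodynamic type with Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

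\begin{abstract}
The integrability of a regular system of hydrodynamic type is encoded in a curvature condition on its natural connection. For analytic systems this condition is known to produce a conservative form and enough symmetries for the generalised hodograph method. We determine the Jordan types for which this remains true with smooth coefficients. It does, with symmetries and densities of any prescribed finite smoothness, if and only if there is no real Jordan block of size at least three. For any Jordan type, symmetries and densities of class $C^\infty$ exist as soon as the real blocks of size at least two are genuinely nonlinear. On the other hand, for every type containing a real block of size at least three we construct a smooth $n$-component system with $n$ independent commuting flows which has no conservative form near the origin, and for which no solution given by the hodograph formula passes through the origin.
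\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Much recent work on systems of hydrodynamic type,
\begin{equation}\label{sht}
u_t=V(u)\,u_x,\qquad u=(u^1,\dots,u^n),
\end{equation}
concerns matrices $V$ with non-trivial Jordan blocks. They occur in connection with the mKP hierarchy \cite{XF}, soliton gases \cite{FP} and Nijenhuis geometry \cite{BKM1}. A main goal is to carry over two theorems on strictly hyperbolic systems in Riemann invariants:
\begin{itemize}
\item Tsarev's theorem \cite{Ts}, by which the semi-Hamiltonian condition provides the symmetries needed in the generalised hodograph method;
\item S\'evennec's theorem \cite{S}, by which the same condition is equivalent to the existence of a conservative form.
\end{itemize}
Neither requires analyticity, because the linear systems involved fall under a theorem of Darboux \cite{Da}.

Assume that $V$ has one Jordan block for each eigenvalue and that its Jordan type is locally constant. If \eqref{sht} belongs to a linear family of commuting flows spanned by $n$ pointwise independent ones, then the Haantjes torsion of $V$ vanishes. This was conjectured in \cite{BKM2} and proved in \cite{AL2}. By \cite[Theorem B]{BKM3}, the system can then be written locally as
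\begin{equation}\label{Fsys}
u_t=X(u)\circ u_x,
\end{equation}
where $\circ$ is a constant commutative associative product with unit $e$. Building on \cite{LPR}, Lorenzoni, Perletti and van Gemst \cite{LPG1} attached to \eqref{Fsys} the unique torsionless connection with $\nabla e=0$ and $d_\nabla(X\circ)=0$. They showed that $n$ independent commuting flows force its curvature to satisfy
\begin{equation}\label{curv}
U\circ R(Y,Z)+Y\circ R(Z,U)+Z\circ R(U,Y)=0 .
\end{equation}
This generalises the semi-Hamiltonian condition.

The opposite problem, which \cite{LPG1} does not address, is to produce symmetries and conservation laws from \eqref{curv}. It has been solved:
\begin{itemize}
\item for Nijenhuis operators \cite{BKM1}, and for the Darboux--Tsarev systems of \cite{LPG2,LPG3}, in which the dependence of $X$ on $u$ is restricted so that Darboux's theorem applies;
\item for all \emph{analytic} systems, by Arsie and Lorenzoni \cite{AL1}.
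\end{itemize}
The authors of \cite{AL1} regard analyticity as essential, since their proofs rest on the Cauchy--Kovalevskaya theorem. We know of no smooth counterexample in the literature, and of no general smooth existence theorem. The problem is part of the question, posed in \cite[\S 9.4]{BKM4}, of which conditions make a system of hydrodynamic type integrable by the generalised hodograph method. In this paper we use the connection of \cite{LPG1} to solve the smooth problem for every Jordan type.

In the first part we prove existence. Let \eqref{Fsys} be smooth and satisfy \eqref{curv}, and suppose that its real blocks of size at least three, if any, are genuinely nonlinear. Then for every finite $k$ it has symmetries and conserved densities of class $C^k$ with arbitrary jets along $e$. In particular, it is conservative and the hodograph method applies. If the real blocks of size two are genuinely nonlinear too, one can take $k=\infty$ (Theorem \ref{thmA}). Nothing is required of the blocks with non-real eigenvalues.

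In the second part we show that the assumption on large real blocks cannot be removed. For each Jordan type containing such a block we construct a smooth system with $n$ independent commuting flows for which both classical theorems fail (Theorem \ref{thmB}). Thus, for smooth systems, integrability in the sense of \cite{BKM2} implies neither conservativity nor solvability by the hodograph method. Together, the two theorems say that the theorems of Tsarev and S\'evennec extend to all smooth systems of a given Jordan type, in finite smoothness, exactly when this type has no real block of size at least three (Corollary \ref{dich}).

Several analytic ideas are borrowed. Iteration on shrinking domains is Ovsyannikov's method, used for solutions of elliptic equations by Tutschke \cite{Tu}. Solving weakly hyperbolic equations in Gevrey classes goes back to Leray and Ohya \cite{LO}. Turning a non-solvability phenomenon of Lewy type \cite{Le} into a lack of homogeneous solutions, by perturbations accumulating at a point, is an idea of Nirenberg \cite{N}. The difficulty here is that the perturbations must preserve the nonlinear condition \eqref{curv}.

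Section 1 recalls the natural connection and derives the linear systems that we need. Section 2 contains the existence theorem and Section 3 the counterexamples. In Section 4 we summarise the results and list what remains open.

\section{Regular F-systems and their natural connection}
The facts in this section are essentially contained in \cite{LPG1,LPG2,AL1}. We include short proofs, which also cover non-real eigenvalues.

\subsection{Block Toeplitz systems}
Let
\[
\A=\A_1\oplus\dots\oplus\A_r,\qquad \A_\alpha=\mathbb K_\alpha[z]/(z^{m_\alpha}),\qquad \mathbb K_\alpha\in\{\R,\mathbb C\},
\]
be regarded as a real algebra of dimension $n$, with product $\circ$ and unit $e=\sum e_\alpha$. We call $\A_\alpha$ a real or complex \emph{block} of size $m_\alpha$, and we set $C_Y=Y\circ$. In a real block, $Y^{j(\alpha)}$ is the coefficient of $z^{j-1}$; these are the coordinates of David and Hertling \cite{DH}. The label $\alpha$ is dropped when there is one block.

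We work near $0\in\A$. Vector fields are $\A$-valued functions, and $Y,Z,U$ denote constant vectors. Smooth means $C^\infty$.

\begin{definition}
System \eqref{Fsys} is a \emph{regular F-system} if $X$ is smooth and each $X(u)$ generates the unital algebra $\A$. A real block of size $m_\alpha\ge2$ is \emph{genuinely nonlinear} if $\p_{m_\alpha(\alpha)}X^{1(\alpha)}(0)\ne0$, that is, if the eigenvalue has non-zero derivative along the eigenvector.
\end{definition}

An endomorphism commuting with $C_X$ is a multiplication operator. Hence any hydrodynamic flow commuting with \eqref{Fsys} has the form $u_{t'}=W\circ u_x$, and we then call $W$ a \emph{symmetry}. A function $h$ is a \emph{density} if the form $C_X^Tdh$ is closed. The system is \emph{conservative} if $n$ densities form a system of local coordinates.

\subsection{The natural connection}
\begin{lemma}\label{alg}
Let $X$ generate $\A$ and let $S\in\operatorname{End}\A$ satisfy $Se=0$. For each $Y$ there is a unique $\Gamma_Y\in\operatorname{End}\A$ with $\Gamma_Ye=0$ and $[C_X,\Gamma_Y]=[C_Y,S]$. Moreover $\Gamma_X=S$, $\Gamma_e=0$ and
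\begin{equation}\label{cocycle}
[C_Y,\Gamma_Z]=[C_Z,\Gamma_Y],\qquad \Gamma_YZ=\Gamma_ZY.
\end{equation}
\end{lemma}
\begin{proof}
A multiplication operator killing $e$ is zero, which gives uniqueness. For $Y=f(X)$, with $f$ a polynomial, put
\[
S_f=\tfrac{d}{d\epsilon}f(C_X+\epsilon S)\big|_{\epsilon=0},\qquad \Gamma_Y=S_f-C_{S_fe}.
\]
If $Z=g(X)$, differentiating $[f(C_X+\epsilon S),g(C_X+\epsilon S)]=0$ gives the first identity in \eqref{cocycle}. The defining relation is a special case. Applying the first identity to $e$ gives the second.
\end{proof}

Apply the lemma at each point with $SY=Y\circ\p_eX-\p_YX$. We obtain a torsionless connection $\nabla_Y=\p_Y+\Gamma_Y$ with $\nabla e=0$. Introduce the operators
\begin{equation}\label{DD}
\D_Y=\p_Y-C_Y\p_e+\Gamma_Y,\qquad \D^\dagger_Y=\p_Y-C_Y^T\p_e-\Gamma_Y^T,
\end{equation}
acting on vector fields and on $1$-forms respectively. By \eqref{cocycle},
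\[
d_\nabla(W\circ)(Y,Z)=Z\circ\D_YW-Y\circ\D_ZW .
\]
Since $\D_YX=0$ by the choice of $S$, we have $d_\nabla(X\circ)=0$. Thus $\nabla$ is the connection of \cite{LPG1}, called the \emph{natural connection}.

\begin{lemma}\label{lin}
For vector fields and forms of class $C^1$ the following hold.
\begin{itemize}
\item[(i)] $W$ is a symmetry if and only if $\D_YW=0$ for all $Y$. The flows of any two symmetries commute.
\item[(ii)] $\theta$ is locally the differential of a density if and only if $\D^\dagger_Y\theta=0$ for all $Y$.
\item[(iii)] Condition \eqref{curv} is equivalent to the commutativity of the $\D_Y$, and to that of the $\D^\dagger_Y$. It holds if one of the two linear systems has $n$ pointwise independent solutions.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For the flows of two fields $V,W$, one finds
\[
u_{tt'}-u_{t't}=u_x\circ\big(\Omega(V,W)-\Omega(W,V)\big)u_x,\qquad \Omega(V,W)Y=\p_{W\circ Y}V-W\circ\p_YV.
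\]
Put $\omega_VY=\D_YV$. Then $\Omega(V,W)=[\omega_V,C_W]+[C_W,\Gamma_V]$. Invertible elements are dense in $\A$, so by \eqref{cocycle} the flows commute if and only if $[\omega_V,C_W]=[\omega_W,C_V]$. For $V=X$ this says that $\omega_W$ commutes with $C_X$. As $\omega_We=0$, it means $\omega_W=0$.

(ii) Let $Q(Y,Z)=(\nabla_Y\theta)(Z)$. Since $d_\nabla C_X=0$, the forms $\theta$ and $C_X^T\theta$ are both closed if and only if $Q$ is symmetric and $C_X$ is $Q$-self-adjoint. As $X$ generates $\A$, this amounts to $Q(Y,Z)=Q(e,Y\circ Z)$, which is $\D^\dagger_Y\theta=0$.

(iii) By \eqref{cocycle} the first order terms in the commutator cancel, leaving
\begin{equation}\label{comm}
[\D_Y,\D_Z]=R(Y,Z)+C_YR(Z,e)+C_ZR(e,Y).
\end{equation}
This is the left-hand side of \eqref{curv} for $U=e$. Conversely, if it vanishes, substituting $R(Y,Z)=C_YR(e,Z)-C_ZR(e,Y)$ gives \eqref{curv}. The operator $-\D^\dagger_Y$ is the formal adjoint of $\D_Y$. Finally, the commutators have order zero and annihilate all solutions.
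\end{proof}

\subsection{Lax families and the hodograph method}
Identify $\A^*$ with $\A$ by writing $\theta(Y)=\ell(\Theta\circ Y)$, where $\ell$ is the sum over the blocks of the real parts of the coefficients of $z^{m_\alpha-1}$. Then $C_Y^T$ becomes $C_Y$. Under \eqref{curv}, both families \eqref{DD} are therefore of the following kind.

\begin{definition}
A \emph{Lax family} on $\A$ is a family of pairwise commuting operators $\D_Y=\p_Y-C_Y\p_e+B_Y(u)$, linear in $Y$, with $B_Y$ smooth and $B_e=0$. For $2\le k\le\infty$ it is \emph{$C^k$-complete} if, for every finite $l\le k$, the equations $\D_YW=0$ have $C^k$ solutions near $0$ with arbitrarily prescribed $W(0),\p_eW(0),\dots,\p_e^lW(0)$.

A regular F-system is \emph{$C^k$-integrable} at $0$ if both families \eqref{DD} are $C^k$-complete Lax families.
\end{definition}

The first order terms of the commutators show that any Lax family satisfies
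\begin{equation}\label{cocB}
[C_Y,B_Z]=[C_Z,B_Y].
\end{equation}
For a real block of size $m\ge2$, we call the coefficient $c$ of $e_\alpha$ in $B_zz^{m-1}$ its \emph{corner}. Apply $[C_X,\Gamma_z]=[C_z,\Gamma_X]$ to $z^{m-2}$ and take the coefficient of $e_\alpha$. This gives, for the two families \eqref{DD},
\begin{equation}\label{corner}
c=\mp\,\p_{m(\alpha)}X^{1(\alpha)}/X^{2(\alpha)}.
\end{equation}
So genuine nonlinearity means $c(0)\ne0$.

\begin{remark}\label{hodo}
A $C^k$-integrable system is conservative, by Lemma \ref{lin}(ii). It is also solved by the hodograph formula
\begin{equation}\label{hod}
W(u)=x\,e+t\,X(u),
\end{equation}
where $W$ is a symmetry. Indeed, put $W_t=W-tX$. At points where $W_t=xe$ we have $\Gamma_YW_t=0$, hence $\p_YW_t=Y\circ\p_eW_t$. Therefore any $C^1$ map $u(x,t)$ satisfying \eqref{hod} obeys
\begin{equation}\label{hod2}
u_x\circ\p_eW_t=e,\qquad u_t\circ\p_eW_t=X,
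\end{equation}
and solves \eqref{Fsys}. Choosing $W(0)=0$ and $\p_eW(0)=\xi^{-1}$, the implicit function theorem gives a solution with $u(0,0)=0$ and any prescribed invertible $u_x(0,0)=\xi$.
\end{remark}

\section{Smooth symmetries and conservation laws}
\subsection{Technical lemmas}
Let $\D$ be a Lax family on a single block of size $m$, which is either complex, or real with $m\ge2$. Put
\[
\begin{array}{llll}
v=ie,&\T=z\A,&\gamma=1&\text{(complex block)},\\[2pt]
v=z,&\T=z^2\A,&\gamma=\frac m{m-1}&\text{(real block)}.
\end{array}
\]
Write $u=ye+sv+\tau$ with $\tau\in\T$. Set $q=(y,s)$ and $\Delta_\rho=\{|q|<\rho\}$. The operator
\[
P=\D_v=\p_s-C_v\p_y+B_v
\]
acts in the variables $q$ and depends on $\tau$ as a parameter. In the real case we write $N=C_z$.

\begin{lemma}\label{ell}
Let the block be complex, or real with $c(0)\neq0$. There are $\rho,T\in(0,1)$ such that, uniformly for $|\tau|\le T$:
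\begin{itemize}
\item[(a)] if $f$ is continuous and $Pf=0$ in a disc of centre $q$ and radius $\delta$ contained in $\Delta_\rho$, then $f$ is smooth there and
\[
|\p_q^\mu f(q)|\le C_\mu\,\delta^{-\gamma|\mu|-1}\sup|f|;
\]
\item[(b)] there are linear maps $G_\tau:C_0^\infty(\Delta_\rho)\to C^\infty(\overline{\Delta}_\rho)$, smooth in $\tau$, with $PG_\tau g=g$, and for each $l$ there is $a$ such that
\[
\|G_\tau g\|_{C^l}+\|(\p_\tau G_\tau)g\|_{C^l}\le C\|g\|_{C^a}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
This is the usual elliptic theory, with weights in the spirit of \cite{DN}. Consider a real block and rescale around $(y_0,s_0)$:
\[
y=y_0+\epsilon^my',\qquad s=s_0+\epsilon^{m-1}s',\qquad f^j=\epsilon^{-j}f'^j .
\]
Up to a constant diagonal factor, $P$ becomes $\p_{s'}-N\p_{y'}+B'$ with $B'_{jl}=\epsilon^{m-1+j-l}(B_z)_{jl}$. As $\epsilon\to0$ this tends, in $C^\infty$ on bounded sets and uniformly in $(y_0,s_0,\tau)$, to
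\[
P_0=\p_{s'}-N\p_{y'}+c(y_0,s_0,\tau)E_{1m},
\]
where $E_{1m}$ is a matrix unit. The symbol of $P_0$ has determinant $(i\sigma)^m+c\,(i\eta)^{m-1}$. One term is real and the other is imaginary, so it does not vanish for real $(\eta,\sigma)\ne0$.

Consider functions periodic in $y'$ and antiperiodic in $s'$, with period $8$, so that the zero frequency is absent. Let $\mathcal H^a$ be defined by the norm $\sum_j\|\lambda^{a-j}\hat f^j\|_{\ell^2}$, where $\lambda=|\eta|^{1/m}+|\sigma|^{1/(m-1)}$. By homogeneity, $P_0:\mathcal H^{a+m-1}\to\mathcal H^a$ is an isomorphism, with bounds independent of $a$.

Cut off $B'-cE_{1m}$ outside a neighbourhood of the unit square, and call the resulting operator $P'$. The $(1,m)$ entry of this perturbation is uniformly small, and its other entries have lower order in the scale $\mathcal H^a$. Hence, for small $\epsilon$ and all $a$, $P'$ satisfies the regularity estimate
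\[
\|f\|_{a+m-1}\le C_a(\|P'f\|_a+\|f\|_a).
\]
Commutators with cut-off functions are bounded on $\mathcal H^a$. Nested cut-offs therefore give $|\p^\mu f'(0)|\le C_\mu\sup|f'|$ for solutions in the unit square. Undoing the scaling, with $\epsilon^{m-1}$ comparable to $\delta$, proves (a).

For (b) take $(y_0,s_0)=0$ and fix $\epsilon$ and $T$ small. Then $P'$ is invertible for one value of $a$ by a Neumann series, and for all larger values by regularity. Its inverse gives $G_\tau$.

For a complex block the proof is the same, with $P_0=\p_s-i\p_y$, isotropic scaling and ordinary Sobolev spaces.
\end{proof}

For a real block of size two, no assumption on the corner is needed.

\begin{lemma}\label{two}
Let the block be real with $m=2$. For every finite $k$ there are $\rho$ and $a$ such that, for $g\in C_0^\infty(\Delta_\rho)$, the equation $Pf=g$ has a solution in $\Delta_\rho$ with $\|f\|_{C^k}\le C\|g\|_{C^a}$.
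\end{lemma}
\begin{proof}
Cut off $B_z$ so that it has compact support in $\R^2$. After reversing the order of the components, $-P^*w=g$ reads
\[
w^1_s=g^1-b_{11}w^1-b_{12}w^2,\qquad w^2_s=w^1_y+g^2-b_{21}w^1-b_{22}w^2,
\]
with real $b_{ij}$. Let $w\in C_0^\infty(\R\times(-\rho,\rho))$, and let $\|\cdot\|_a$ be the norm of $L^2(ds;H^a(dy))$.

Integrate the $s$-derivative of $\langle w^1_y,w^2\rangle_{H^a}$ over $s$ and use the equations. This expresses $\|w^1_y\|_a^2$ in terms of the remaining products. Since $b_{12}$ is real, $|\langle\p_y(b_{12}w^2),w^2\rangle_a|\le C\|w^2\|_a^2$. It follows that
\[
\|w^1_y\|_a\le C(\|w\|_a+\|g\|_{a+1}),
\]
with $C$ depending on $a$ but not on $\rho$. By Poincar\'e's inequality in $s$,
\[
\|w\|_a\le2\rho\|w_s\|_a\le C\rho(\|w\|_a+\|g\|_{a+1}).
\]
So $\|w\|_a\le C\|P^*w\|_{a+1}$ if $\rho$ is small in terms of $a$.

Take $a=-k-3$. The Hahn--Banach theorem gives a solution of $Pf=g$ in the strip, with $\|f\|_{k+2}\le C\|g\|_{k+3}$. The equation converts $s$-derivatives into $y$-derivatives, and Sobolev's inequality finishes the proof.
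\end{proof}

\begin{lemma}\label{jets}
On the plane $\tau=0$, the equation $Pw=0$ has local solutions with any prescribed $l$-jet at $0$ along the $y$-axis. They are smooth in the situation of Lemma \ref{ell}, and of any class $C^k$, $l\le k<\infty$, in that of Lemma \ref{two}.
\end{lemma}
\begin{proof}
Solve the equation formally in $s$ and apply Borel's lemma. This gives a smooth $w_0$ with the prescribed jet, such that $Pw_0$ is flat at $0$. Let $\chi$ be a cut-off function equal to $1$ near $0$. Then $g_\epsilon=\chi(q/\epsilon)Pw_0$ tends to $0$ in $C^\infty$. The two lemmas provide $f_\epsilon$ with $Pf_\epsilon=g_\epsilon$ and $f_\epsilon\to0$ in $C^l$, and $w_0-f_\epsilon$ is a solution near $0$. Thus the jets of germs of solutions form a dense subspace of a finite-dimensional space, and so fill it.
\end{proof}

\subsection{The case of one Jordan block}
The next proposition takes the place of the Cauchy--Kovalevskaya theorem. Derivatives of solutions of $Pf=0$ are controlled by Lemma \ref{ell}(a), and nilpotency limits the number of derivatives lost in the other directions.

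\begin{proposition}\label{ext}
In the situation of Lemma \ref{ell}, every smooth solution $w$ of $Pw=0$ on the plane $\tau=0$ extends, near $0$, to a smooth solution of all the equations $\D_YW=0$.
\end{proposition}
\begin{proof}
We may assume $\T\ne0$.

\emph{Step 1: a homotopy formula.} We use $\A$-valued differential forms in $\tau$, depending on $q$. For a real basis $Y_i$ of $\T$ put
\[
\sD=\sum d\tau^i\wedge\D_{Y_i}=d-\sK,\qquad \sK=\sum d\tau^i\wedge(C_{Y_i}\p_y-B_{Y_i}).
\]
Then $\sD^2=0$ and $\sD P=P\sD$. Let $H$ be the radial homotopy operator of the Poincar\'e lemma in $\tau$, and let $\sM=\sK H+H\sK$. On forms of positive degree, and on functions vanishing at $\tau=0$,
\begin{equation}\label{hom}
\sD H+H\sD=1-\sM .
\end{equation}

Write $\sM=\sM_1\p_y+\sM_0$, where $\sM_1$ contains the $C_{Y_i}$ and commutes with $\p_y$. Let $\nu=m-1$ in the complex case and $\nu=\lfloor(m-1)/2\rfloor$ in the real case. Then $\T^{\nu+1}=0$, so $(\sM_1\p_y)^{\nu+1}=0$. A non-zero word of length $l$ in $\sM_1\p_y$ and $\sM_0$ therefore contains at most $\kappa(l+1)$ factors $\sM_1\p_y$, where $\kappa=\nu/(\nu+1)$. In both cases $\gamma\kappa<1$. Fix $\epsilon,\eta>0$ with $\gamma\kappa(1+\epsilon)=1-\eta$.

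\emph{Step 2: the first approximation.} Regard $w$ as independent of $\tau$. Let $\chi$ be a cut-off function supported in its domain and in $\Delta_\rho$, and equal to $1$ near $\overline\Delta_{\rho_1}$. Put
\[
W_0=w-G_\tau(\chi Pw),\qquad f_1=-\sD W_0.
\]
On $\Delta_{\rho_1}$ we have $PW_0=0$ and $W_0|_{\tau=0}=w$. Let $\rho_{j+1}=\rho_j-\delta_j$, where $\delta_j=\delta j^{-1-\epsilon}$ and $\sum\delta_j<\rho_1$. We construct smooth $1$-forms $f_j$ on $\Delta_{\rho_j}\times\{|\tau|\le T\}$ with
\begin{equation}\label{ind}
Pf_j=0,\qquad \sD f_j=0,\qquad |f_j|\le A_j(|\tau|/T)^{j-1}.
\end{equation}
These hold for $j=1$.

\emph{Step 3: the inductive step.} Let $L\geq1$ be an integer, independent of $j$, to be fixed below. Given $f=f_j$, set
\[
\phi=H\sum_{l<L}\sM^lf,\qquad \tilde f=\sM^Lf,\qquad g=P\phi .
\]
By \eqref{hom}, the forms $\sM^lf$ are $\sD$-closed and $\sD\phi=f-\tilde f$. Hence $\sD g=-P\tilde f$. Also $g|_{\tau=0}=0$, so iterating \eqref{hom} gives
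\begin{equation}\label{geq}
g=\sM^Lg-\sum_{l<L}\sM^lHP\tilde f,\qquad dg=\sK g-P\tilde f .
\end{equation}
Let $\Lambda=\delta_j^{-\gamma}$, let $\Delta'$ be the disc of radius $\rho_j-\delta_j/2$, and define
\[
\|\psi\|_a=\sup_{q\in\Delta',\ 0<|\tau|\le T}\ (T/|\tau|)^{j-1}\max_{|\mu|\le a}\Lambda^{-|\mu|}|\p_q^\mu\psi| .
\]
Constants below may depend on $a$ and $L$, but not on $j$.

By Lemma \ref{ell}(a), $\|f\|_a\le C\Lambda A_j$. Each $q$-derivative costs a factor $\Lambda$. Each application of $H$ gains a factor $C/j$, and also a factor $|\tau|/T$. Since $\Lambda^\kappa\le Cj^{1-\eta}$, Step 1 gives, for $l\le L$,
\[
\|\sM^l\psi\|_a\le Cj^{-l}\Lambda^{\kappa(l+1)}\|\psi\|_{a+l}\le C\Lambda j^{-\eta l}\|\psi\|_{a+l}.
\]
Therefore $\|\phi\|_a\le C\Lambda^2A_j$, $\|g\|_a\le C\Lambda^3A_j$ and $\|\tilde f\|_a\le C\Lambda^2j^{-\eta L}A_j$. Inserting these bounds in \eqref{geq}, we get
\[
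\|\tilde f\|_a+\|g\|_a+\|dg\|_a\le C\Lambda^5j^{-\eta L}A_j ,
\]
and each of the three estimates holds with an additional factor $|\tau|/T$.

Choose $\chi_j\in C_0^\infty(\Delta')$ equal to $1$ on $\Delta_{\rho_{j+1}}$, with $|\p^\mu\chi_j|\le C_\mu\Lambda^{|\mu|}$. On $\Delta_{\rho_{j+1}}$ define
\[
\psi_j=\phi-G_\tau(\chi_jg),\qquad f_{j+1}=f_j-\sD\psi_j=\tilde f+\sD G_\tau(\chi_jg).
\]
Then $P\psi_j=0$ and $\psi_j|_{\tau=0}=0$, so $f_{j+1}$ satisfies the two equations in \eqref{ind}. Let $a_0$ be the index given by Lemma \ref{ell}(b) for $l=1$. We obtain the bound in \eqref{ind} for $f_{j+1}$, with
\[
A_{j+1}=C\Lambda^{a_0+5}j^{-\eta L}A_j,\qquad |\psi_j|\le C\Lambda^{a_0+5}A_j .
\]
The index $a_0$ does not depend on $L$. We fix $L$ with $\eta L\ge\gamma(1+\epsilon)(a_0+5)+1$. Then $A_{j+1}\le CA_j/j$.

\emph{Step 4: convergence.} The sums $W_j=W_0+\psi_1+\dots+\psi_j$ satisfy $PW_j=0$ and $\sD W_j=-f_{j+1}$. They converge uniformly on $\Delta_{\lim\rho_j}\times\{|\tau|\le T\}$, and $f_j\to0$ uniformly. By Lemma \ref{ell}(a), the same holds locally for all $q$-derivatives. The limit satisfies $PW=0$, $dW=\sK W$ and $W|_{\tau=0}=w$. The second equation shows that $W$ is smooth in all variables. As $\D_e=0$, the proof is complete.
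\end{proof}

\subsection{The general case}
Let $\D$ be a Lax family on an arbitrary $\A$, and let $\pi_\alpha=C_{e_\alpha}$. For $Y\in\A_\alpha$ put
\[
\E_Y=\pi_\alpha\D_Y-C_Y\D_{e_\alpha}.
\]

\begin{lemma}\label{leaf}
The operators $\E_Y$, $Y\in\A_\alpha$, restrict to a Lax family on the subspace $\A_\alpha$. For a real block, it has the same corner as $\D$.
\end{lemma}
\begin{proof}
By \eqref{cocB}, $[C_Y,B_{e_\alpha}]=[\pi_\alpha,B_Y]$. Multiplying on the left by $\pi_\alpha$, and on the right by $1-\pi_\alpha$ or by $\pi_\alpha$, gives
\[
(\pi_\alpha B_Y-C_YB_{e_\alpha})(1-\pi_\alpha)=0,\qquad [C_Y,\pi_\alpha B_{e_\alpha}\pi_\alpha]=0 .
\]
Thus
\[
\E_Y=\pi_\alpha(\p_Y-C_Y\p_{e_\alpha}+B_Y-C_YB_{e_\alpha})\pi_\alpha,
\]
which has the required form and corner. Since $\E_Y=\E_Y\pi_\alpha$, we have $\E_Y\E_Z=\pi_\alpha(\D_Y-C_Y\D_{e_\alpha})(\D_Z-C_Z\D_{e_\alpha})$. Consequently
\[
[\E_Y,\E_Z]=\pi_\alpha\big([C_Z,B_Y]-[C_Y,B_Z]+C_YB_{e_\alpha}C_Z-C_ZB_{e_\alpha}C_Y\big)\D_{e_\alpha}=0 .\qedhere
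\]
\end{proof}

The following splitting result is a block version of Darboux's theorem.

\begin{proposition}\label{split}
If the Lax families induced on all the blocks are $C^k$-complete, then so is $\D$.
\end{proposition}
\begin{proof}
Let $w_\alpha$ be a $C^k$ solution of the family on $\A_\alpha$. For each $\alpha$ write $u=u_\alpha+\hat u$, with $\hat u\in\hat\A=\bigoplus_{\beta\ne\alpha}\A_\beta$. On a product of balls of radius $\rho$ consider the system
\[
\pi_\alpha W(u)=w_\alpha(u_\alpha)-\int_0^1\pi_\alpha(B_{\hat u}W)(u_\alpha+t\hat u)\,dt,\qquad \alpha=1,\dots,r.
\]
The integral operator has norm at most $C\rho$ on $C^0$. It acts on the derivatives of top order with the same bound, modulo derivatives of lower order. So, for one small $\rho$, it is a contraction on every $C^l$ in a suitable equivalent norm. We obtain a $C^k$ solution $W$.

Put $\omega_Y=\D_YW$, so that $\D_Y\omega_Z=\D_Z\omega_Y$. For fixed $\alpha$ let
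\[
\sigma_Y=\pi_\alpha\omega_Y\quad(Y\in\hat\A),\qquad \zeta_Z=\E_ZW\quad(Z\in\A_\alpha).
\]
As $\omega_e=0$, these determine $\pi_\alpha\omega$ linearly. The integral equation says that $\sigma_{\hat u}=0$ at the point $u$. Moreover $\zeta=0$ when $\hat u=0$. For $Y,Y'\in\hat\A$ and $Z\in\A_\alpha$, commutativity gives
\[
\p_Y\sigma_{Y'}-\p_{Y'}\sigma_Y=O(|\omega|),\qquad \p_Y\zeta_Z=(\p_Z-C_Z\p_{e_\alpha})\sigma_Y+O(|\omega|).
\]
The first relation and the Poincar\'e homotopy formula in $\hat u$ yield $|\sigma|\le C\rho\sup|\omega|$. In the second take $Y=\hat u$. The term with $\sigma$ disappears, because $\p_Z$ and $\p_{e_\alpha}$ do not act on $\hat u$. Integrating along rays yields $|\zeta|\le C\rho\sup|\omega|$. Hence $\omega=0$ for small $\rho$.

It remains to compare jets. We have $\p_{e-e_\alpha}\pi_\alpha W=-\pi_\alpha B_{e-e_\alpha}W$. So $\pi_\alpha\p_e^lW(0)-\p_{e_\alpha}^lw_\alpha(0)$ is a linear function of the derivatives of $W$ at $0$ of order less than $l$. By the equations, these are determined by the $\p_e^iW(0)$ with $i<l$. The jet of $W$ along $e$ is thus obtained from those of the $w_\alpha$ by a unipotent linear map, and can be prescribed.
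\end{proof}

A real block of size one carries no equation. For a real block of size two, $P$ is the only operator, and Lemma \ref{jets} applies. Complex blocks and real blocks with $c(0)\ne0$ are covered by Lemma \ref{jets} and Proposition \ref{ext}. In view of \eqref{corner}, Lemma \ref{leaf} and Proposition \ref{split}, we arrive at our first main result.

\begin{theorem}\label{thmA}
Let \eqref{Fsys} be a smooth regular F-system satisfying \eqref{curv}. Assume that each real block of size at least three is genuinely nonlinear. Then the system is $C^k$-integrable at $0$ for every finite $k\ge2$. In particular it is conservative, and the hodograph formula gives solutions through $0$ with any invertible value of $u_x$.

If each real block of size two is genuinely nonlinear as well, then the system is $C^\infty$-integrable at $0$.
\end{theorem}

\section{Integrable hierarchies without conservative form}
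Let $\A=\R[z]/(z^m)$ with $m\ge3$, and write $u=ye+sz+\tau$ as before. We first construct a flat F-manifold whose connection vanishes on infinitely many strips. We then cut it along these strips and glue it back by maps that preserve the commuting flows.

\subsection{Flat F-manifolds with gaps}
Put $\beta=\frac{2m-1}{2m}$. Let $\mathcal G_\rho$ be the Banach algebra of matrix-valued functions of $s\in\R$ with
\[
\int e^{\rho|\xi|^\beta}|\hat S(\xi)|\,d\xi<\infty .
\]

\begin{lemma}\label{flat}
Let $S^0\in\mathcal G_3$ be real, with $S^0e=0$. On a region $|\tau|<T$ there is a smooth flat connection $\p+\Gamma$, independent of $y$, satisfying \eqref{cocycle} and $\Gamma_Ye=0$, such that $\Gamma_z=S^0(s)$ for $\tau=0$, and $\Gamma=0$ whenever $s\notin\operatorname{supp}S^0$.
\end{lemma}
\begin{proof}
For $Se=0$, denote by $\sT_YS$ the operator given by Lemma \ref{alg} with $X=z$. We look for $\Gamma_Y=\sT_YS$, with $S=S(s,\tau)$. Then $R(e,\cdot)=0$ and
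\[
R(z,Y)=\p_s\sT_YS-\p_YS+[S,\sT_YS],\qquad Y\in\T .
\]
Give the matrix unit $z^b\mapsto z^a$ degree $a-b$. The formula in Lemma \ref{alg} shows that $\sT_{z^j}$ raises degrees by $j-1$. Hence $\sT_\tau^{2m-1}=0$ for $\tau\in\T\otimes\mathbb C$.

We first solve the equations along rays, that is,
\begin{equation}\label{duh}
S(t)=e^{t\sT_\tau\p_s}S^0+\int_0^te^{(t-t')\sT_\tau\p_s}[S,\sT_\tau S](t')\,dt',\qquad 0\le t\le1 .
\end{equation}
The exponential is a polynomial of degree at most $2m-2$. For $|\tau|\le1$, its norm from $\mathcal G_{2-t'}$ to $\mathcal G_{2-t}$ is at most
\[
C\max_{l\le2m-2}\ \sup_\xi\ (t-t')^l|\xi|^le^{-(t-t')|\xi|^\beta}\le C(t-t')^{-\frac{2m-2}{2m-1}},
\]
which is integrable. The quadratic term carries a factor $|\tau|$. So, for complex $|\tau|<T$ with $T$ small, the Picard iterates of \eqref{duh} converge uniformly in the norm $\sup_t\|S(t)\|_{\mathcal G_{2-t}}$.

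The iterates are polynomials in $t\tau$ whose coefficients are differential polynomials in $S^0$ without constant term. The limit is therefore a holomorphic $\mathcal G_1$-valued function $S(t\tau)$. It is real for real $\tau$, it kills $e$, and it is supported in $\operatorname{supp}S^0$. The $1$-form $\vartheta=R(z,\cdot)$ on $\T$ is analytic in $\tau$ and, by \eqref{duh}, vanishes on the radial vector field.

By \eqref{comm}, the operators $\D_Y$ built from $\Gamma$ satisfy $[\D_Y,\D_Z]=R(Y,Z)$. Consider their Jacobi identity for $z$ and $Y,Z\in\T$. The coefficient of $\p_e$ gives
\[
[N,R(Y,Z)]=[C_Y,\vartheta_Z]-[C_Z,\vartheta_Y].
\]
Since $R(Y,Z)e=0$, it follows that $R(Y,Z)=\sT_Y\vartheta_Z-\sT_Z\vartheta_Y$.

Suppose that $\vartheta=O(|\tau|^p)$ for all $s$, where $p\ge0$. Then $R=O(|\tau|^p)$, and the Bianchi identity gives $\p_Y\vartheta_Z-\p_Z\vartheta_Y=O(|\tau|^p)$. So the homogeneous part of degree $p$ of $\vartheta$ is closed. It also vanishes on the radial field, hence it is zero. By induction and analyticity, $\vartheta=0$, and so $R=0$.
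\end{proof}

\subsection{A regularity lemma}
Fix an odd function $a_*$, supported in $[-3,3]$ and of Gevrey class $1+\frac1{2m}$, such that
\[
a_*=0\ \text{ on }[-1,1],\qquad a_*(s)=-\exp\big(-(s-1)^{-2m}\big)\ \text{ on }(1,\tfrac52].
\]
Since $\frac{2m}{2m+1}>\beta$, all its dilations and translations belong to $\mathcal G_3$. On $[-2,2]$ we have $a_*'\le0$ and $|a_*|\le|a_*'|$.

For $a(s)=\epsilon\,a_*((s-s_*)/\delta)$, with $\epsilon,\delta>0$, consider the system
\begin{equation}\label{model}
V^1_s=-aV^3,\qquad V^2_s=V^1_y,\qquad V^3_s=V^2_y .
\end{equation}
The next lemma says that a jump of $V^3$ across $s=s_*$ cannot oscillate rapidly.

\begin{lemma}\label{jump}
Let $I'\Subset I$ be open intervals. Let $V_\pm$ be $C^1$ solutions of \eqref{model} on $I\times\{0\le\pm(s-s_*)\le\frac52\delta\}$, with $|V_\pm|\le\bd$. Suppose that their first two components agree at $s=s_*$. Then $J=(V^3_+-V^3_-)|_{s=s_*}$ is smooth, and
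\[
|J^{(k)}|\le C\,\bd\quad\text{on }I',
\]
where $C$ depends only on $k,a,I,I'$.
\end{lemma}
\begin{proof}
Rescaling $s$ and the components, we may take $s_*=0$ and $\delta=1$. The system is invariant under translations in $y$. By mollifying in $y$, it suffices to prove the estimate for solutions that are smooth on each side.

Let $g=V^3_\pm$ for $\pm s>0$. Then $g_s=V^2_y$ and $g_{ss}=V^1_{yy}$ are continuous across $s=0$, and $g_{sss}+ag_{yy}=0$ on each side. The same holds for $w=\p_y^kg$. Near $s=\pm2$, the operator in \eqref{model} is of the type covered by Lemma \ref{ell}(a), with $m=3$ and corner $a\ne0$. So all derivatives of $g$ on the lines $s=\pm2$ are bounded by $C\bd$, locally uniformly in $I$.

Let $0\le\chi\in C_0^\infty(I)$. Multiply $w_{sss}+aw_{yy}=0$ by $\chi(y)^2w_s$ and integrate over $0<|s|<2$. The line $s=0$ contributes nothing, because $w_sw_{ss}$ is continuous and $a(0)=0$. Since $a'\le0$, we find
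\[
\mathsf E_k(\chi):=\iint\chi^2\big(w_{ss}^2+\tfrac12|a'|w_y^2\big)\le C\bd^2+2\iint|\chi\chi'a\,w_yw_s| .
\]
The last term is at most
\[
\tfrac14\iint\chi^2|a'|w_y^2+4\iint\chi'^2|a|w_s^2 .
\]
For fixed $y\in\operatorname{supp}\chi$, denote by $\|\cdot\|$ the norm of $L^2(-2,2)$. We have $\|w_s\|\le C(\|w_{ss}\|+\bd)$. The function $|a|$ is smooth, vanishes near $s=0$, and satisfies $a^2+a'^2\le C|a'|$. Integrating by parts in $s$ therefore gives
\[
\int|a|w_s^2\,ds\le C\bd^2+C\,\big\||a'|^{1/2}w\big\|\,\big(\|w_{ss}\|+\bd\big).
\]
Now use $\chi'^2\le C\chi$ and absorb the term with $w_{ss}$ into the left-hand side. We obtain
\[
\mathsf E_k(\chi)\le C\bd^2+C\iint_{y\in\operatorname{supp}\chi}|a'|(\p_y^kg)^2 .
\]
For $k=0$ the last integral is at most $C\bd^2$. For $k\ge1$ it is at most $2\mathsf E_{k-1}(\tilde\chi)$, where $\tilde\chi=1$ on $\operatorname{supp}\chi$. By induction, $\mathsf E_k(\chi)\le C\bd^2$ for all $k$ and $\chi$. Finally,
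\[
J^{(k)}(y)=w(y,2)-w(y,-2)-\int_{-2}^2w_s\,ds .
\]
So all derivatives of $J$ are bounded by $C\bd$ in $L^2_{\rm loc}(I)$, and the claim follows from Sobolev's inequality.
\end{proof}

\subsection{The construction}
For $k>m$ put
\[
s_k=2^{-k},\qquad \delta_k=s_k/20,\qquad a_k(s)=\epsilon_k\,a_*((s-s_k)/\delta_k).
\]
The intervals $|s-s_k|\le4\delta_k$ are disjoint. Let $E_k$ be the matrix acting by
\[
z^2\mapsto e\quad(k\text{ even}),\qquad z^{m-1}\mapsto-z^{m-3}\quad(k\text{ odd}),
\]
and killing the other powers of $z$. Choose $\epsilon_k>0$ so small that $S^0=\sum a_kE_k$ converges in $\mathcal G_3$.

Let $\Gamma$ be the flat connection of Lemma \ref{flat}, and let $W_{(0)},\dots,W_{(m-1)}$ be its parallel fields with $W_{(i)}(0)=z^i$. They are independent of $y$, so they satisfy $\D_YW_{(i)}=0$. The field $X=W_{(1)}$ generates $\A$ near $0$, and $\Gamma$ is its natural connection by the uniqueness in Lemma \ref{alg}. By Lemma \ref{lin}, the flows of the $W_{(i)}$ commute.

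We record two properties of this hierarchy.
\begin{itemize}
\item[(P1)] The $W_{(i)}$ are constant on any strip on which $s$ avoids $\operatorname{supp}S^0$. This applies to the \emph{gaps} $|s-s_k|<\delta_k$.
\item[(P2)] On the plane $\tau=0$, for $|s-s_k|<4\delta_k$, system \eqref{model} with $a=a_k$ is satisfied by $(W^1,W^2,W^3)$ for any symmetry $W$ if $k$ is even. If $k$ is odd, it is satisfied by $(\Theta^1,\Theta^2,\Theta^3)=(\p_mh,\p_{m-1}h,\p_{m-2}h)$ for any density $h$.
\end{itemize}
Property (P2) consists of three components of $\D_zW=0$, respectively $\D_z^\dagger dh=0$.

We now modify the hierarchy. Extend a smooth function $\phi(y)$ to $\A$ by the formula $\phi(u)=\sum_{l<m}\phi^{(l)}(y)(u-ye)^l/l!$, so that $\p_Y\phi(u)=Y\circ\phi'(u)$. Set
\[
\phi_k(y)=\lambda_k^{-k}\cos\lambda_ky,\qquad F_k(u)=u+z^2\circ\phi_k(u),
\]
with $\lambda_k$ large. The map $F_k$ is a triangular diffeomorphism preserving $y$ and $s$. Its differential is the multiplication by $e+z^2\circ\phi_k'(u)$. Hence, for any $W$, it maps the flow of $W(F_k(u))$ to the flow of $W$.

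Let $\chi_k(s)$ be a cut-off function supported in $(s_k-\delta_k,s_k+4\delta_k)$ and equal to $1$ near $[s_k,s_k+3\delta_k]$. Define
\[
\Phi(u)=u+\sum_{k>m}\chi_k(s)\,z^2\circ\phi_k(u),\qquad \widetilde W_{(i)}(u)=W_{(i)}(\Phi(u)),\qquad \widetilde X=\widetilde W_{(1)}.
\]
For fixed $k$, the $C^{k-m}$ norm of the $k$-th summand on the unit ball tends to zero as $\lambda_k\to\infty$, and so does that of $F_k-\mathrm{id}$.

Let $I_k=(-\frac2k,\frac2k)$ and $I_k'=(-\frac1k,\frac1k)$. Let $C_k$ be the larger of the constants of Lemma \ref{jump} for $a_k,I_k,I'_k$ and for the derivatives of orders $k$ and $k+1$. It does not depend on $\lambda_k$. We choose $\lambda_k$ so large that both norms above are at most $2^{-k}$, and
\begin{equation}\label{lambda}
\lambda_k>k(k+1)\pi,\qquad \lambda_k\ge k\,\pi^{k+1}C_k .
\end{equation}
Then $\Phi$ is smooth and $\Phi(0)=0$. So the $\widetilde W_{(i)}$ form a smooth frame near $0$, and $\widetilde X$ generates $\A$ there.

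By (P1), we have
\begin{equation}\label{glue}
\widetilde W_{(i)}(u)=
\begin{cases}
W_{(i)}(u)&\text{if }-4\delta_k<s-s_k<\delta_k,\\
W_{(i)}(F_k(u))&\text{if }-\delta_k<s-s_k<4\delta_k,
\end{cases}
\end{equation}
while $\Phi$ is the identity for all other $s$. The new flows therefore commute on a dense open set, and hence everywhere by continuity. By Lemma \ref{lin}(iii), the system $u_t=\widetilde X\circ u_x$ satisfies \eqref{curv}.

\begin{proposition}\label{obstr}
Every $C^1$ symmetry $W$ of $u_t=\widetilde X\circ u_x$ near $0$ satisfies $\p_1W^1(0)=0$. Every $C^2$ density $h$ near $0$ satisfies $\p_mh(0)=0$.
\end{proposition}
\begin{proof}
Let $k$ be large and even. By \eqref{glue}, $W$ is a symmetry of $X$ on the first strip, and $W(F_k^{-1}(u))$ is a symmetry of $X$ on the second. Let $V_-$ and $V_+$ consist of their first three components, restricted to $\tau=0$ and $y\in I_k$. By (P2) they solve \eqref{model}. They are bounded by a constant $\bd$ independent of $k$.

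In the gap, $\widetilde X$ is constant. So its natural connection vanishes there, and $\p_YW=Y\circ\p_yW$. Thus $W^1$ depends only on $y$, $W^2$ does not depend on $\tau$, and $W^3$ depends on $\tau$ only through $u^3$, with $\p_3W^3=\p_yW^1$. Since
\[
F_k^{-1}(ye+sz)\equiv ye+sz-\phi_k(y)z^2\pmod{z^3},
\]
the first two components of $V_\pm$ agree at $s=s_k$, and
\[
J=-\phi_kp_k,\qquad p_k(y)=\p_1W^1(ye+s_kz).
\]

For $k$ large and odd we argue in the same way with the densities $h$ and $h(F_k^{-1}(u))$. In the gap, the field $\Theta$ corresponding to $dh$ satisfies $\p_Y\Theta=Y\circ\p_y\Theta$. The chain rule introduces the additional factor $dF_k^{-1}$, which is the multiplication by $e-\phi_k'(y)z^2$ modulo $z^3$. Again the first two components agree, and now
\[
J=-(\phi_kp_k)',\qquad p_k(y)=\p_mh(ye+s_kz).
\]

In both cases Lemma \ref{jump} shows that $\phi_kp_k$ is smooth, and that $|(\phi_kp_k)^{(k+1)}|\le C_k\bd$ on $I_k'$. This function vanishes at the points $y_i=(i+\frac12)\pi/\lambda_k$, $0\le i\le k$, which lie in $I'_k$ by \eqref{lambda}. The remainder formula for Lagrange interpolation gives
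\[
\lambda_k^{-k}|p_k(0)|\le C_k\bd\,\frac{y_0\cdots y_k}{(k+1)!}\le C_k\bd\,(\pi/\lambda_k)^{k+1}.
\]
By \eqref{lambda}, $|p_k(0)|\le\bd/k$. Letting $k\to\infty$ through even and through odd values proves the two statements.
\end{proof}

Finally, let $\A$ be arbitrary, with a real block $\A_\alpha$ of size $m\ge3$. Use $\widetilde X$ in that block, and constants in the other blocks, chosen so that the sum generates $\A$. The $\widetilde W_{(i)}$ and the constant fields in the other blocks give $n$ independent commuting flows.

By Lemma \ref{alg}, the natural connection is the direct sum of that of $\widetilde X$ and the trivial one. Hence the $\A_\alpha$-components of any solution of either linear system depend only on $u_\alpha$ and solve the corresponding system for $\widetilde X$. Proposition \ref{obstr} applies to them. In particular, $\p_eW(0)-t\,\p_eX(0)$ is never invertible, so \eqref{hod2} cannot hold at $u=0$. This establishes our second main result.

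\begin{theorem}\label{thmB}
Let $\A$ have a real block of size at least three. There is a smooth regular F-system near $0\in\A$ with the following properties.
\begin{itemize}
\item[(i)] It belongs to a linear family of commuting flows spanned by $n$ pointwise independent smooth ones. In particular it satisfies \eqref{curv}.
\item[(ii)] It is not conservative in any neighbourhood of $0$, even with densities of class $C^2$.
\item[(iii)] For no $C^1$ symmetry $W$ does the hodograph formula \eqref{hod} have a $C^1$ solution $u(x,t)$ taking the value $0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{dich}
Fix $\A$ and an integer $k\ge2$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\A$ has no real block of size at least three.
\item[(ii)] Every smooth regular F-system on $\A$ satisfying \eqref{curv} is $C^k$-integrable at each point.
\item[(iii)] A smooth regular F-system on $\A$ is locally conservative, with $C^k$ densities, if and only if it satisfies \eqref{curv}.
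\end{itemize}
\end{corollary}
\begin{proof}
Theorem \ref{thmA}, after a translation, gives (i)$\Rightarrow$(ii). Remark \ref{hodo} and Lemma \ref{lin}(iii) give (ii)$\Rightarrow$(iii). Theorem \ref{thmB} gives (iii)$\Rightarrow$(i).
\end{proof}

\subsection{Examples}
The two smallest real blocks show why the threshold is three.

\subsubsection{A $2\times2$ block}
For $X=b(y,s)e+z$, the densities solve
\[
h_{ss}=b_yh_s-b_sh_y .
\]
This is a heat equation whose direction of time is reversed where $b_s$ changes sign. With the coefficients frozen at a point where $b_s\neq0$, and at high frequency in $y$, there is one growing and one decaying mode in $s$, whatever the sign of $b_s$. A change of sign therefore creates no excess of conditions, in agreement with Lemma \ref{two}.

\subsubsection{A $3\times3$ block}
Here $F_k$ is the shear $u^3\mapsto u^3+\phi_k(u^1)$. In a gap, the smooth densities are
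\[
h=h_0(y)\,u^3+\tfrac12h_0'(y)\,s^2+h_1(y)\,s+h_2(y),
\]
as in \cite{LPG1}, and the shear changes $h_2$ by $-\phi_kh_0$. For odd $k$ the equation on the plane $u^3=0$ is $h_{sss}+a_kh_{yy}=0$. Two of its three modes grow to the right of the gap, and two grow to the left. This puts four regularity conditions on the three functions $h_0,h_1,h_2$, and the shear violates the extra one unless $h_0$ is small.

\section{Some open questions}
Table \ref{tab} collects what has been proved for smooth regular F-systems satisfying \eqref{curv}. Complex blocks and simple real eigenvalues are unrestricted in each row.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Real blocks of size $2$ & Real blocks of size $\ge3$ & Conclusion\\
\hline\hline
none, or genuinely nonlinear & none, or genuinely nonlinear & $C^\infty$-integrable\\
\hline
arbitrary & none, or genuinely nonlinear & $C^k$-integrable, $k<\infty$\\
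\hline
arbitrary & present, arbitrary & counterexamples\\
\hline
\end{tabular}
\end{center}
\caption{The smooth theory by Jordan type.}
\label{tab}
\end{table}

We have not settled the following points.
\begin{enumerate}
\item In Lemma \ref{two} the neighbourhood shrinks as $k$ grows. We do not know whether one can take $k=\infty$ for a real block of size two that is not genuinely nonlinear.
\item The obstruction in Theorem \ref{thmB} is located at a point where the corner changes sign infinitely often. We conjecture that every smooth regular F-system satisfying \eqref{curv} is $C^k$-integrable, for each finite $k$, on a dense open set.
\item We have assumed the Jordan type to be locally constant. At points where eigenvalues collide, the analytic theory of \cite{AL1} still applies to cyclic F-systems, but the nilpotency used in Proposition \ref{ext} is lost.
\end{enumerate}

\begin{thebibliography}{99}
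\bibitem{AL1} A. Arsie, P. Lorenzoni, \emph{Cyclic F-manifolds, distinguished connections and integrability}, arXiv:2605.25277.
\bibitem{AL2} A. Arsie, P. Lorenzoni, \emph{Haantjes torsion and integrability: a proof of Bolsinov--Konyaev--Matveev's conjecture}, arXiv:2607.29373.
\bibitem{BKM1} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Nijenhuis geometry IV: conservation laws, symmetries and integration of certain non-diagonalisable systems of hydrodynamic type in quadratures}, arXiv:2304.10626.
\bibitem{BKM2} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Existence of Riemannian invariants for integrable systems of hydrodynamic type}, arXiv:2602.18687.
\bibitem{BKM3} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Local description of gl-regular Haantjes operators}, arXiv:2606.04985.
\bibitem{BKM4} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Research problems on relations of Integrable Systems, Liouville Foliations, and Nijenhuis Geometry}, arXiv:2611.39065.
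\bibitem{Da} G. Darboux, \emph{Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, Gauthier-Villars, 1910.
\bibitem{DH} L. David, C. Hertling, \emph{Regular F-manifolds: initial conditions and Frobenius metrics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).
\bibitem{DN} A. Douglis, L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955).
\bibitem{FP} E. V. Ferapontov, M. V. Pavlov, \emph{Kinetic equation for soliton gas: integrable reductions}, arXiv:2109.11962.
\bibitem{LO} J. Leray, Y. Ohya, \emph{\'Equations et syst\`emes non-lin\'eaires, hyperboliques non-stricts}, Math. Ann. 170 (1967).
\bibitem{Le} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. 66 (1957).
\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo, \emph{F-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) 47 (2011).
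\bibitem{LPG1} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Integrable hierarchies and F-manifolds with compatible connection}, arXiv preprint, August 2024.
\bibitem{LPG2} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{The generalised hodograph method for non-diagonalisable integrable systems of hydrodynamic type}, arXiv:2410.20925.
\bibitem{LPG3} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Hamiltonian formalism for non-diagonalisable systems of hydrodynamic type}, arXiv:2505.06220.
\bibitem{N} L. Nirenberg, \emph{Lectures on linear partial differential equations}, CBMS Regional Conference Series in Mathematics 17, AMS, 1973.
\bibitem{S} B. S\'evennec, \emph{G\'eom\'etrie des syst\`emes hyperboliques de lois de conservation}, M\'em. Soc. Math. France 56 (1994).
\bibitem{Ts} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991).
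\bibitem{Tu} W. Tutschke, \emph{Solution of initial value problems in classes of generalized analytic functions}, Springer, 1989.
\bibitem{XF} L. Xue, E. V. Ferapontov, \emph{Quasilinear systems of Jordan block type and the mKP hierarchy}, arXiv:2001.03601.
\end{thebibliography}
\end{document}
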